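\documentclass{amsart}
\usepackage{amssymb,amsthm,amscd}
\usepackage{hyperref}

\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Tpos}{T_{\textnormal{pos}}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Genus monotonicity by duality]{Genus Monotonicity in Mean Curvature Flow by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short topological proof of a theorem of White: under level set flow of a compact surface in a complete $3$-manifold with a lower Ricci bound, the genus of the regular set cannot increase while all singularities are spherical or cylindrical. The proof uses neither canonical neighborhoods nor uniqueness of tangent flows.
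\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a simple proof of the following result \cite[Theorem~1]{white-genus}.

\begin{theorem}[White]\label{intro-theorem}
Let $N$ be a complete, smooth Riemannian $3$-manifold whose Ricci curvature is bounded below, and let $t\mapsto M(t)$ be the level set flow of a compact, smoothly embedded surface $M\subset N$. Let $\Tpos\le\infty$ be the supremum of those $T$ for which
\[
  t\in[0,T)\mapsto \Hh^2\llcorner M(t)
\]
is a standard (that is, integral, unit-regular, and cyclic) Brakke flow whose shrinkers are all multiplicity-one planes, spheres, or cylinders. Then
\[
  g(t):=\genus(\Reg M(t))
\]
satisfies $g(b)\le g(a)$ for all finite times $0\le a<b\le\Tpos$.
\end{theorem}

(The times $a$ and $b$ may be singular, and $M$ may be nonorientable or one-sided.)

For regular times in $\RR^3$, the inequality goes back to \cite{white-95}, where it is deduced from the fact that loops in the complement of the flow can be pushed backward in time. That method was developed further in \cite{ccms} and \cite{chu-sun}. As explained in \cite{white-genus}, the deduction does not carry over to general $3$-manifolds. Bamler and Kleiner outlined another argument for regular times \cite[Lemma~7.8]{bk}.

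White's proof of Theorem~\ref{intro-theorem} shows that length-minimizing cycles keep away from the singular set. It uses the canonical neighborhood theorem \cite{chh,chhw} and two uniqueness theorems for cylindrical blowups \cite{cm-unique,cm-new}. Bamler, Schulze, and Wang \cite[\S5]{bsw} later gave a shorter argument, written for $\RR^3$, in which one cuts the high-curvature region into necks and caps and follows the necks backward in time. Their argument also rests on the canonical neighborhood theorem, and hence on the classification of ancient asymptotically cylindrical flows.

The proof here needs none of that theory, nor any other description of the high-curvature region. We return to the method of \cite{white-95}, but we apply duality in spacetime rather than in each time slice. About singularities we use only two soft facts: the standard dimension bound for the singular set, and upper semicontinuity of Gauss density.

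The idea is as follows. By duality, each closed curve in $\Reg M(b)$ is the top edge of a ``wall'' in the spacetime track whose only other edge lies at time $a$. Two walls meet along curves, and those curves can be moved off the singular set because that set is at most one-dimensional. The curves have an even number of endpoints, so the bottom edges have the same mod~$2$ intersection number as the top edges. Finally, the bottom edges can be taken to be compact curves in $\Reg M(a)$, because the frontier of $\Reg M(a)$ is totally disconnected. In the actual proof, a wall is a cohomology class.

Section~\ref{prelim-section} lists the background we use. Section~\ref{track-section} constructs the walls, Section~\ref{thin-section} deals with the frontier, and Section~\ref{genus-section} proves Theorem~\ref{intro-theorem}. Section~\ref{other-section} records some variants. The appendix reproves the fact we need from \cite{white-95} and justifies a convention about supports.

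\section{Terminology and Preliminaries}\label{prelim-section}

We regard $N$ as isometrically embedded in a Euclidean space. The level set flow of a compact set is the largest weak set flow starting from that set, and its spacetime track over a compact time interval is compact; see \cite[Theorem~6 and \S8]{hw}. A point $p\in M(t)$ belongs to $\Reg M(t)$ if, in a spacetime neighborhood of $(p,t)$, the sets $M(\cdot)$ form a smooth family of smooth, properly embedded surfaces. The other points of $M(t)$ form $\Sing M(t)$.

Given times $a<b$, we write
\[
\begin{aligned}
  \Mm&=\{(p,t): t\in[a,b],\ p\in M(t)\},\\
  V&=\{(p,t): t\in[a,b],\ p\in \Reg M(t)\},\\
  S&=\Mm\setminus V,
\end{aligned}
\]
and we identify $M(t)$ with $M(t)\times\{t\}$. Thus $S$ is compact, and $V$ is a $3$-manifold with boundary $\partial V=\Reg M(a)\sqcup\Reg M(b)$.

As in \cite[\S2]{white-genus}, we identify a Brakke flow with the family of time slices of its spacetime support. For the Brakke flow in Theorem~\ref{intro-theorem}, those slices are the sets $M(t)$; see Lemma~\ref{support-lemma}.

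\begin{definition}
A subset $X$ of Euclidean space is {\bf thin} at $p\in X$ if, for every sufficiently small $r>0$, the set $X\cap B(p,r)$ lies within distance $r/100$ of some line. Here $B(p,r)$ is the open ball, and the line may depend on $r$.
\end{definition}

\begin{lemma}\label{singular-lemma}
Suppose $M(\cdot)$ is a standard Brakke flow in $N$ whose shrinkers are all multiplicity-one planes, spheres, or cylinders. Then, after the initial time,
\begin{enumerate}
\item the spacetime singular set has parabolic Hausdorff dimension at most $1$, and hence ordinary Hausdorff dimension at most $1$;
\item $M(t)$ is thin at each point of $\Sing M(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By unit regularity, every shrinker at a singular point is a sphere or a cylinder. The stratification theorem \cite{white-strat} says that the points at which no tangent flow is static, quasi-static, or invariant under a plane of translations form a set of parabolic dimension at most $1$. This gives (1).

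Let $p\in\Sing M(t)$ and $r_i\to0$. Along a subsequence, the parabolic dilations by $1/r_i$ about $(p,t)$ converge to a tangent flow. Gauss density is at least $1$ on the support of an integral Brakke flow, and it is upper semicontinuous. Thus if $x$ is a limit of points of $(M(t)-p)/r_i$, the tangent flow has density at least $1$ at $(x,0)$. So $x$ is on the axis of the cylinder or is the center of the sphere. This gives (2).
\end{proof}

All homology and cohomology groups have coefficients in $\ZZ/2$. Let $I$ be the intersection form on the first homology of a surface, possibly noncompact or disconnected. The rank of $I$ is the supremum of those $n$ for which there are classes $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$ with $I(\alpha_i,\beta_j)=\delta_{ij}$. The {\bf genus} is half the rank. This is the usual total genus for orientable surfaces, and it agrees up to normalization with \cite[\S7]{white-genus}.

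We write $H^k_c$ for \v Cech cohomology with compact supports, dropping the subscript for compact spaces. We use three textbook facts; see \cite{bredon} for (A) and (B), and \cite{hurewicz} for (C).
\begin{enumerate}
\item[(A)] If $A$ is closed in a locally compact metric space $X$, there is an exact sequence
\[
 \cdots\to H^k_c(X\setminus A)\to H^k_c(X)\to H^k_c(A)\to H^{k+1}_c(X\setminus A)\to\cdots,
\]
natural under restriction to closed subsets of $X$. The maps into and out of $H^k_c(X)$, extension by zero and restriction, preserve cup products.
\item[(B)] If $P$ is an $n$-manifold with boundary, then $H^k_c(P)\cong H_{n-k}(P,\partial P)$. Under this duality, restriction to $\partial P$ becomes the boundary map. On a surface without boundary, cup product becomes intersection of cycles.
\item[(C)] A compact metric space has $H^1=0$ if it is totally disconnected, and $H^2=0$ if its Hausdorff dimension is less than $2$.
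\end{enumerate}

\section{The Spacetime Track}\label{track-section}

In this section $M(\cdot)$ is the level set flow of an arbitrary compact subset of $N$. Let
\[
   W=(N\times[a,b))\setminus\Mm.
\]
This is a $4$-manifold with boundary $\partial W=(N\setminus M(a))\times\{a\}$.

\begin{lemma}[White \cite{white-95}]\label{complement-lemma}
$H_0(W,\partial W)=H_1(W,\partial W)=0$.
\end{lemma}

This is a consequence of the maximum principle; the appendix has a proof.

\begin{theorem}\label{extension-theorem}
Every class in $H^1(M(b))$ is the restriction of a class in $H^1(\Mm)$.
\end{theorem}

\begin{proof}
The set $\Mm\setminus M(b)$ is closed in $N\times[a,b)$, and its complement is $W$. Thus
\[
  H^2_c(N\times[a,b))\to H^2_c(\Mm\setminus M(b))\to H^3_c(W)
\]
is exact. By (B), the first group is $H_2(N\times[a,b),N\times\{a\})=0$ and the last is $H_1(W,\partial W)=0$. Hence the middle group vanishes. The theorem now follows from the exact sequence
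\[
  H^1(\Mm)\to H^1(M(b))\to H^2_c(\Mm\setminus M(b)). \qedhere
\]
\end{proof}

\section{Thin Sets}\label{thin-section}

The next lemma is needed only when $a$ or $b$ is a singular time. The device of matching approximating lines from one scale to the next is borrowed from Reifenberg \cite{reifenberg}. By a \emph{continuum} we mean a compact, connected set with more than one point.

\begin{lemma}\label{thin-lemma}
Let $X$ be a compact subset of Euclidean space, and let $E$ be a closed, nowhere dense subset of $X$. If $X$ is thin at all but countably many points of $E$, then $E$ is totally disconnected.
\end{lemma}

\begin{proof}
Suppose that $E$ contains a continuum. Let $F_n$ be the closed set of points of $X$ at which the condition in the definition of thinness holds for all $r\le1/n$. The $F_n$ cover all but countably many points of the continuum, so by Baire's theorem some $F_n$ contains a nonempty relatively open part of it. Any such part contains continua of arbitrarily small diameter \cite[Chapter~V]{nadler}. Thus, after scaling, there is a continuum $C\subset E$ of diameter $1$ such that the thinness condition holds at each point of $C$ for all $r\le4$.

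Choose $x,y\in C$ with $|x-y|=1$. Since $C$ is connected, it contains a point $z$ equidistant from $x$ and $y$. That distance lies in $[1/2,1]$, so $\angle xzy\ge60^\circ$. Since $E$ is nowhere dense, there is a point $q\in X\setminus E$ with $|q-z|<1/6$ and
\begin{equation}\label{angle}
   \angle xqy>30^\circ.
\end{equation}
For $k\ge0$, let $\rho_k=\frac43\,4^{-k}$ and
\[
  C_k=\{w\in C: \rho_k/4\le|w-q|\le\rho_k\}.
\]
Finitely many of these closed sets cover $C$, and $x,y\in C_0$.

If $p\in C_k$, then $B(p,3\rho_k)$ contains $C_k\cup\{q\}$, which therefore lies within $3\rho_k/100$ of a line. So $C_k$ lies within $6\rho_k/100$ of the parallel line through $q$. Since $24/100<\sin15^\circ$, there is a unit vector $e_k$ such that, for every $w\in C_k$, the vector $w-q$ is within $15^\circ$ of $e_k$ or of $-e_k$. (If $C_k$ is empty, any $e_k$ will do.) Changing signs successively, we may assume that $e_k\cdot e_{k+1}\ge0$ for all $k$.

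For $w\in C_k$, let $s(w)$ be the sign of $(w-q)\cdot e_k$. The two definitions agree on $C_k\cap C_{k+1}$, since otherwise $e_k$ and $e_{k+1}$ would make an angle of at least $150^\circ$. Thus $s$ is continuous on $C$, and hence constant. But $s(x)=s(y)$ implies that $\angle xqy\le30^\circ$, contrary to \eqref{angle}.
\end{proof}

\section{Genus}\label{genus-section}

\begin{theorem}\label{main-theorem}
Let $M(\cdot)$ be the level set flow of a compact subset of $N$, and let $0\le a<b$. Suppose that
\begin{enumerate}
\item $S$ has Hausdorff dimension less than $2$;
\item for $t=a$ and $t=b$, the set $M(t)$ is thin at all but countably many points of $\Sing M(t)$.
\end{enumerate}
Then there is a map $\alpha\mapsto\alpha'$ from $H_1(\Reg M(b))$ to $H_1(\Reg M(a))$ such that
\[
   I(\alpha',\beta')=I(\alpha,\beta)\quad\text{for all $\alpha$ and $\beta$}.
\]
In particular, $\genus(\Reg M(b))\le\genus(\Reg M(a))$.
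\end{theorem}

\begin{proof}
Let $Y(t)$ be the closure of $\Reg M(t)$, and let $Y=Y(a)\sqcup Y(b)\subset\Mm$. The set $E(t)=Y(t)\setminus\Reg M(t)$ is the frontier of an open subset of $M(t)$, so it is closed and nowhere dense in $M(t)$. By Lemma~\ref{thin-lemma}, $Y\setminus\partial V=E(a)\sqcup E(b)$ is totally disconnected. Thus, by (C),
\[
   H^1(Y\setminus\partial V)=0 \quad\text{and}\quad H^2(S)=0.
\]
Since $Y\cap V=\partial V$, extension by zero and restriction give a commutative diagram
\[
\begin{CD}
 H^k_c(V) @>i>> H^k(\Mm)\\
 @VVV @VVV\\
 H^k_c(\partial V) @>j>> H^k(Y).
\end{CD}
\]
By (A), $j$ is surjective for $k=1$ and injective for $k=2$, and $i$ is surjective for $k=2$.

Given $\alpha\in H_1(\Reg M(b))$, let $u_\alpha\in H^1_c(\Reg M(b))$ be its dual. Extend $u_\alpha$ by zero to $M(b)$, and then, by Theorem~\ref{extension-theorem}, to a class $\xi_\alpha\in H^1(\Mm)$. Since $j$ is surjective, $\xi_\alpha|Y(a)=j(u'_\alpha)$ for some $u'_\alpha\in H^1_c(\Reg M(a))$. Let $\alpha'$ be the dual of $u'_\alpha$. By construction,
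\[
   \xi_\alpha|Y=j(u'_\alpha+u_\alpha).
\]

Now consider two classes $\alpha$ and $\beta$. Choose $w\in H^2_c(V)$ with $i(w)=\xi_\alpha\smile\xi_\beta$. Restricting to $Y$ and using the injectivity of $j$, we get
\[
   w|\partial V=u'_\alpha\smile u'_\beta+u_\alpha\smile u_\beta.
\]
By (B), this says that $w$ is dual to a finite $1$-chain in $V$ whose boundary is homologous in $\partial V$ to $(\alpha'\cap\beta')+(\alpha\cap\beta)$. The boundary of a finite $1$-chain has an even number of points. Hence $I(\alpha',\beta')=I(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-theorem}]
The flow is smooth for a short time. Thus if $b<\Tpos$, Lemma~\ref{singular-lemma} supplies the hypotheses of Theorem~\ref{main-theorem}, and $g(b)\le g(a)$.

Suppose that $b=\Tpos<\infty$, and that $\alpha_i,\beta_i$ ($1\le i\le n$) are cycles in $\Reg M(b)$ with $I(\alpha_i,\beta_j)=\delta_{ij}$. They lie in a compact subsurface of $\Reg M(b)$. For $t\in(a,b)$ close to $b$, the normal motion embeds that subsurface in $\Reg M(t)$. Hence $n\le2g(t)\le2g(a)$. Taking the supremum over $n$ gives $g(b)\le g(a)$.
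\end{proof}

\section{Other Versions}\label{other-section}

The results quoted in this section play no part in the proof of Theorem~\ref{intro-theorem}.

In \cite[\S7]{white-genus}, the theorem is also formulated for Brakke flows. To reach that formulation we use the following uniqueness theorem: a standard Brakke flow that starts from a compact, smoothly embedded surface agrees with the level set flow as long as its singularities are multiplicity-one spheres and cylinders. See \cite[Theorem~1.19 and Footnote~8]{chhw} and \cite{dh}; it is used in this form in the appendix of \cite{white-genus}. Unlike the preceding sections, the uniqueness theorem does depend on the classification of ancient flows.

\begin{corollary}
Let $t\in[a,b]\mapsto M(t)$ be a standard Brakke flow in $N$ with $M(a)$ compact, whose shrinkers are all multiplicity-one planes, spheres, or cylinders. Then $\genus(\Reg M(t))$ is nonincreasing on $(a,b]$. If $M(a)$ is a smoothly embedded surface of multiplicity one, it is nonincreasing on $[a,b]$.
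\end{corollary}

(Shrinkers describe the past of a point, so the hypothesis on them says nothing at the initial time.)

\begin{proof}
By Lemma~\ref{singular-lemma}(1), almost every time is regular. From any regular time onward, and from time $a$ in the second case, the flow is a level set flow by the uniqueness theorem. Now argue as in the proof of Theorem~\ref{intro-theorem}.
\end{proof}

\begin{remark}
Theorem~\ref{main-theorem} allows countably many singularities of any type. For a compact, smoothly embedded surface in $\RR^3$, Bamler and Kleiner \cite[Theorems~1.8 and~1.9]{bk} showed that, before the fattening time, the level set flow is the support of a unit-regular integral Brakke flow whose singular set has dimension at most $1$, and that all but countably many singular points are spherical or cylindrical. The proof of Lemma~\ref{singular-lemma}(2) gives thinness at those points. Thus in $\RR^3$ our argument shows that $g$ is nonincreasing up to and including the fattening time. That statement was announced, for general $N$, in \cite{white-genus}.
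\end{remark}

\begin{remark}
In Theorem~\ref{main-theorem}, suppose that $K_t\subset\Reg M(t)$, $t\in[a,b]$, are the images of a compact set under a continuous family of embeddings. Then
\[
  \genus(\Reg M(b)\setminus K_b)\le\genus(\Reg M(a)\setminus K_a);
\]
compare \cite[\S9]{white-genus}. Indeed, if $\alpha$ is carried by $\Reg M(b)\setminus K_b$, then $\xi_\alpha$ restricts to zero on $K_b$, and so by homotopy invariance on $K_a$. It also restricts to zero on $E(a)$. By (A), we can therefore choose $u'_\alpha$ to come from $H^1_c(\Reg M(a)\setminus K_a)$.
\end{remark}

\section{Appendix}

We first prove Lemma~\ref{complement-lemma}, so that the reader can see how little it requires. No novelty is claimed: sweeping out the complement by barriers and passing to a covering space are ideas of Ilmanen and White (see \cite{white-95} and \cite{ilmanen-lectures}).

A {\bf barrier} (a ``strong barrier'' in \cite{hw}) is a smooth family $t\in[s,e]\mapsto K(t)$ of compact, smoothly bounded regions such that $v<H$ on the boundary. Here $v$ and $H$ are the outward components of the velocity and of the mean curvature vector. A closed subset of spacetime is a weak set flow if and only if every barrier that starts out disjoint from it remains so \cite[\S7]{hw}.

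\begin{proof}[Proof of Lemma~\ref{complement-lemma}]
Let $\pi:\widetilde W\to W$ be a double cover, possibly trivial, with deck involution $\tau$, and let $U_0\subset\widetilde W$ be the image of a section over $\partial W$. We will extend that section over $W$. Such pairs represent the classes in $H^1(W,\partial W)$, a class being zero when the section extends. So this will prove that $H_1(W,\partial W)=0$.

Consider lifts to $\widetilde W$ of barriers contained in $W$. Two lifted barriers that are disjoint at some time remain disjoint. For at a first point of contact, their boundaries would be tangent with opposite normals, and we would have $v+v'\ge0\ge H+H'$.

Let $U_{j+1}$ be the union of $U_j$ and all lifted barriers whose initial slices lie in $U_j$. The time-$a$ slice of each $U_j$ is $U_0$. For $j\ge1$ the set $U_j$ is open, because barriers can be slightly thickened and prolonged, and because small, rapidly shrinking balls are barriers.

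We show by induction on $j+k$ that $U_j\cap\tau U_k=\emptyset$. This is clear if $j=0$ or $k=0$. Otherwise, by induction, a common point would lie in $K\cap\tau K'$, where the lifted barriers $K$ and $K'$ start in $U_{j-1}$ and $U_{k-1}$, at times $s$ and $s'$. By symmetry we may assume that $s\le s'$. The slices $K(s')\subset U_j$ and $\tau K'(s')\subset\tau U_{k-1}$ are disjoint by induction. Hence $K$ and $\tau K'$ never meet, a contradiction.

Thus $\pi$ maps $U=\bigcup_jU_j$ homeomorphically onto an open subset of $W$. Suppose that a barrier in $N\times[a,b)$ starts in $\pi(U)$. It stays in $W$, since $M(\cdot)$ is a weak set flow. Its initial slice lifts to a compact subset of some $U_j$, so the whole barrier lifts to $U_{j+1}$ and therefore lies in $\pi(U)$. It follows that $(N\times[a,b))\setminus\pi(U)$ is a weak set flow with initial slice $M(a)$. By maximality of the level set flow, it is contained in $\Mm$. So $\pi(U)=W$, and $U$ is the desired section.

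By construction, every point of $U$ can be joined in $U$ to $U_0$. Hence we also have $H_0(W,\partial W)=0$.
\end{proof}

The following fact is implicit in \cite{white-genus}, in the passage between sets and measures. We include a proof along the lines of \cite[\S11]{ilmanen}.

\begin{lemma}\label{support-lemma}
In Theorem~\ref{intro-theorem}, the sets $M(t)$, $t<\Tpos$, are the time slices of the spacetime support of $t\mapsto\Hh^2\llcorner M(t)$.
\end{lemma}

\begin{proof}
Take $a=0$ and $b<\Tpos$. The support lies in the track, and the two agree for small $t$. So it suffices to rule out a connected open set $O\subset N\times(0,b)$ that meets $\Mm$ and in which every time slice of $\Mm$ has zero area. Such an $O$ contains a path $c$ from a point $P\in\Mm$ to a point $Q\in W$.

For small $\eps>0$, elliptic regularization \cite{ilmanen} (with mod $2$ chains) gives an integral Brakke flow $\mu_\eps$ starting from the smooth surface $\{\dist(\cdot,M)=\eps\}$. Its spacetime support $Z_\eps$ is a weak set flow, and some union $\Omega_\eps$ of components of the complement of $Z_\eps$ has initial slice $\{\dist(\cdot,M)<\eps\}$. By avoidance, $Z_\eps$ misses $\Mm$. Thus $\Mm\setminus\Omega_\eps$ is open and closed in $\Mm$, so it is a weak set flow. It is initially empty, hence empty, and so $P\in\Omega_\eps$.

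Any subsequential limit of the $Z_\eps$ as $\eps\to0$ is a weak set flow starting from $M$ \cite[\S9]{hw}, and so lies in the level set flow. By Lemma~\ref{complement-lemma}, a path in $W$ joins $Q$ to $\partial W$. For small $\eps$ that path misses $Z_\eps$ and ends outside $\Omega_\eps$, so $Q\notin\Omega_\eps$. Therefore $Z_\eps$ meets $c$.

By compactness of integral Brakke flows and upper semicontinuity of density, a subsequence of the $\mu_\eps$ converges to an integral Brakke flow whose support lies in the level set flow and meets $c$. But that flow is rectifiable at almost every time, so it vanishes in $O$, a contradiction.
\end{proof}

\end{document}
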